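# An elementary proof of sure screening by local marginal empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sure screening theorem of Chang, Tang and Wu (2016) for local marginal empirical likelihood, with the same threshold and probability bound. The argument consists of a Cauchy–Schwarz inequality for the likelihood weights, a lower bound for the smoothed signal on one interval, and one application of Markov's inequality. It needs no Lagrange multiplier, no large deviation theorem and no vanishing moments of the kernel. The published statement leaves the regularity of the kernel unspecified, and it requires two qualifications at the endpoint of its bandwidth range. We supply these conditions and show by counterexamples that none of them can be dropped.

*Key words and phrases:* Empirical likelihood, kernel smoothing, Pinsker's inequality, sure independence screening.

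## 1. Introduction

When explanatory variables far outnumber observations, it is common to score each variable separately and discard those with low scores. Such a procedure has the sure screening property if it retains every contributing variable with probability tending to one. This property was established by Fan and Lv (2008) for linear models, by Fan and Song (2010) for generalized linear models, and by Fan, Feng and Song (2011) for additive models. Chang, Tang and Wu (2013) took the empirical likelihood ratio of Owen (1988) as the score. Chang, Tang and Wu (2016), hereafter CTW, localized this score with a kernel, so that no model for the regression function is needed. Their main result, Theorem 1 of CTW, gives sure screening when the dimension grows exponentially with the sample size.

The existing theory rests on Theorem 1 of Chang, Tang and Wu (2013), a two-regime bound for the lower tail of the empirical likelihood ratio of a mean. That bound is derived from the large deviation theory of Saulis and Statulevičius (1991) and Petrov (1995). CTW obtain a bound of the same form for the local ratio, using a higher order kernel to control the smoothing bias. The detailed proofs are in supplements that we have not consulted, so this description relies on the two main texts. We know of no other proof of the theorem.

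Our proof has three steps.

1. If the empirical likelihood ratio is small, then some weights close to uniform annihilate the estimating function. Its unweighted sum is therefore small.
2. Near a point where the marginal regression function is largest in absolute value, the smoothed signal keeps its sign and its order of magnitude on a whole interval. This replaces the bias expansion and also covers maxima at the boundary.
3. Averaging over that interval gives a single sum of independent variables. One exponential moment bounds its lower tail, for every tail index of the response.

The ingredients are classical. The view of empirical likelihood as a divergence from uniform weights is standard; see Owen (2001) and Lam and Zhou (2016). The first step is Pinsker's inequality up to a constant, with the usual proof through the Hellinger distance [Tsybakov (2009), Section 2.4]. The second uses the Landau–Kolmogorov inequality, and the third uses the method of Chernoff (1952). Each inequality is proved below in the form needed. What we contribute is their combination, which also improves one exponent in the bound.

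Read literally, the published theorem is false in three edge cases. Its assumptions admit unbounded kernels. At the largest permitted order of the bandwidth, they also admit a bandwidth constant that smooths the signal away, and a conditional variance that costs a logarithmic factor in the exponent. We take the kernel to be Lipschitz, or bounded with compact support. For such kernels we prove the theorem exactly as stated at every bandwidth order other than that endpoint. At the endpoint we prove it under two further conditions.

Section 2 describes the procedure and states the results. Section 3 gives the counterexamples, on which the proof does not depend, and Section 4 contains some remarks. The complete proof of the key proposition is in the Appendix.

## 2. Main results

### 2.1. Methods

Let $\{(\mathbf X_i,Y_i)\}_{i=1}^n$ be independent copies of $(\mathbf X,Y)$, where $\mathbf X=(X_1,\ldots,X_p)^{\mathrm T}$ and $\mathbb E(Y)=0$. Each $X_j$ has a density $g_j$ supported on a compact interval $\mathcal X$ of length $|\mathcal X|$. Write $f_j(x)=\mathbb E(Y\mid X_j=x)$. Let $\mathcal M_*$ index the variables on which $\mathbb E(Y\mid\mathbf X)$ depends, and put $s=|\mathcal M_*|$. The distribution may change with $n$.

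For real numbers $u_1,\ldots,u_n$, the empirical likelihood ratio for a zero mean is

$$
R(u_1,\ldots,u_n)=\inf\Big\{-2\sum_{i=1}^n\log v_i:\ v_i>0,\ \sum_{i=1}^n v_i=n,\ \sum_{i=1}^n v_iu_i=0\Big\},
\tag{2.1}
$$

with $\inf\emptyset=\infty$. The $v_i$ are $n$ times the usual weights.

Take a kernel $\mathcal K$ and a bandwidth $h$, and let $\mathcal K_h(u)=h^{-1}\mathcal K(u/h)$. Let $\mathcal X_n$ be the set of endpoints of a partition of $\mathcal X$ into intervals. The local ratio $\ell_j(x,0)$ of CTW is (2.1) evaluated at $u_i=\mathcal K_h(X_{ij}-x)Y_i$. The score and the selected set are

$$
\ell_j(0)=\max_{x\in\mathcal X_n}\ell_j(x,0),
\qquad
\widehat{\mathcal M}_{\gamma_n}=\{1\le j\le p:\ell_j(0)\ge\gamma_n\}.
$$

### 2.2. Theoretical properties

The following are the assumptions of CTW. Their constants do not depend on $n$ or $j$.

**(A.1)** For an integer $r\ge0$, each $f_j$ is $r$ times differentiable on $\mathcal X$, with $\|f_j^{(r)}\|_\infty\le K_2$. If $r=0$, then $|f_j(x)-f_j(y)|\le K_1|x-y|^\alpha$ for some $\alpha\in(0,1]$. If $r\ge1$, we put $\alpha=1$. Write $\varrho_1=\max\{r,\alpha\}$.

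**(A.2)** Each $g_j$ is continuous and $r$ times differentiable on $\mathcal X$, with $0<K_3\le g_j\le K_4$ and $\|g_j^{(r)}\|_\infty\le K_5$.

**(A.3)** For some $c_1>0$ and $\kappa\in[0,\varrho_1/(2\varrho_1+2))$, we have $\|f_j\|_\infty\ge c_1n^{-\kappa}$ for all $j\in\mathcal M_*$.

**(A.4)** The longest interval of the partition has length $n^{-\xi}$.

**(A.5)** For some $K_6,K_7,\gamma>0$, we have $\mathbb P(|Y|\ge u)\le K_6\exp(-K_7u^\gamma)$ for all $u>0$.

**(A.6)** The kernel is integrable, with $\int\mathcal K=1$. It is nonnegative if $r=0$, and of order $r$ if $r\ge1$.

We make the regularity of the kernel explicit.

**(K)** The kernel is Lipschitz, or it is bounded and has compact support.

This covers the Epanechnikov kernel used by CTW, the uniform and Gaussian kernels, and their usual higher order versions. In either case $\|\mathcal K\|_\infty<\infty$.

The tuning parameters are those of CTW: $h\asymp n^{-w}$ with $w>0$, and

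$$
w\in\Big[\frac{\kappa}{\varrho_1},\frac12-\kappa\Big),\quad
\tau\in\Big(0,\frac12-\kappa-w\Big),\quad
\xi>\kappa+2w,\quad
\gamma_n=\frac12c_1^2K_3^2n^{2\tau}.
\tag{2.2}
$$

Put $\beta=\frac12-\kappa-w-\tau>0$ and $\delta=\max\{2/\gamma-1,0\}$. One more condition is needed only for part of the endpoint case $w=\kappa/\varrho_1$.

**(V)** We have $\kappa>0$, and $\mathbb E(Y^2\mid X_j)\le K_8$ almost surely for all $j\in\mathcal M_*$.

At the endpoint, $\kappa>0$ is automatic. Let $\sigma_n^2=1$ if (V) holds, and $\sigma_n^2=(\log n)^{2/\gamma}$ otherwise.

**Proposition 1.** *Assume (A.1)–(A.6), (K) and (2.2). There are constants $c_0,C>0$ with the following property. For all large $n$ such that $h\le c_0n^{-\kappa/\varrho_1}$, and all $j\in\mathcal M_*$,*

$$
\mathbb P\{\ell_j(0)<\gamma_n\}\le
\exp(-Cn^{\beta\gamma})+\exp\big(-Cn^{1-2\kappa-\kappa/\varrho_1}/\sigma_n^2\big).
\tag{2.3}
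$$

*The constant $c_0$ depends only on $\mathcal K$, $|\mathcal X|$ and the constants in (A.1)–(A.3).*

The second term in (2.3) does not involve $w$. A union bound now gives the sure screening theorem.

**Theorem 1.** *Assume (A.1)–(A.6), (K) and (2.2). If $w=\kappa/\varrho_1$, assume also that*

*(i) $h\le c_0n^{-w}$, and*

*(ii) either $\beta\gamma<1-2\kappa-w$ or (V) holds.*

*Then there is a constant $C_1>0$ such that*

$$
\begin{aligned}
\mathbb P(\mathcal M_*\subset\widehat{\mathcal M}_{\gamma_n})\ge 1
&-s\exp\{-C_1n^{(1/2-\kappa-w-\tau)\gamma}\}\\
&-s\exp\big(-C_1n^{\min\{1-2\kappa-w,\ (1-\kappa-w)/(1+\delta)\}}\big).
\end{aligned}
\tag{2.4}
$$

*Proof.* For large $n$ we have $h\le c_0n^{-\kappa/\varrho_1}$, either because $w>\kappa/\varrho_1$ or by (i). So (2.3) applies.

If $w>\kappa/\varrho_1$ or (V) holds, the second term of (2.3) is eventually at most $\exp(-Cn^{1-2\kappa-w})$. Otherwise $w=\kappa/\varrho_1$ and $\beta\gamma<1-2\kappa-w$. Then the second term is eventually smaller than the first, and their sum is at most $\exp(-Cn^{\beta\gamma}/2)$.

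Summing over $j\in\mathcal M_*$ gives (2.4) for large $n$. For the finitely many remaining $n$, decrease $C_1$ until both exponentials in (2.4) exceed $1/2$. ∎

Inequality (2.4) is the conclusion of Theorem 1 of CTW. Condition (ii) holds automatically when $\gamma\le2$, since then $\beta\gamma\le2\beta<1-2\kappa-w$.

Condition (ii) also holds when $Y$ is bounded, the case that CTW write as $\gamma=\infty$. There (A.5) holds for every finite $\gamma$. Choosing $\gamma>\max\{2,1/\beta\}$ gives a failure probability of at most $s\exp(-Cn^{1-2\kappa-w})$ for large $n$.

## 3. Counterexamples

We show that none of (i), (ii) and (K) can be removed from Theorem 1. Throughout, $p=s=1$, the variable $X=X_1$ is uniform on $[0,1]$, and $f=f_1$. We take

$$
r=0,\quad \alpha=1,\quad \gamma=8,\quad w=\tau=\tfrac18,\quad \xi=\tfrac12,\quad
n=N^8,\quad \mathcal X_n=\{k/N^4:0\le k\le N^4\},
$$

where $N$ is a large integer. Each example satisfies (A.1)–(A.6) and (2.2). Let $E=\{\ell_1(0)<\gamma_n\}$ be the event that the variable is missed.

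In the first two examples, $\kappa=1/8$, $c_1=1$, and $\mathcal K$ is the indicator of $[-1/2,1/2]$. Then (2.4) would give

$$
\mathbb P(E)\le\exp(-C_1n)+\exp(-C_1n^{5/8}).
\tag{3.1}
$$

Both examples use the following observation. Suppose that $Y\in\{0,\sigma,-\sigma\}$ for some $\sigma>0$. Suppose also that, at each grid point $x$, the events $\{|X-x|\le h/2,\ Y=\pm\sigma\}$ have a common probability $q_x$, which is either $0$ or at least $n^{-1/2}/2$. Then

$$
\mathbb P(E)\to1.
\tag{3.2}
$$

To see this, let $m_\pm$ count the observations in the two events, and put $m=m_++m_-$. If $q_x=0$, then $\ell_1(x,0)=0$ almost surely. Otherwise, $m_+$ and $m_-$ are both positive except with probability at most $2e^{-\sqrt n/2}$. Give the two groups the weights $m/(2m_\pm)$, and all other observations the weight $1$. Since $\log t\le t-1$,

$$
\ell_1(x,0)\le2\sum_\pm m_\pm\log(2m_\pm/m)\le 2(m_+-m_-)^2/m .
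$$

Given $m$, the count $m_+$ is binomial with success probability $1/2$. By the inequality of Hoeffding (1963), the right side reaches $\gamma_n$ with probability at most $2e^{-\gamma_n/4}$. A union bound over the grid proves (3.2).

**Example 1 (the bandwidth constant).** Let $h=1/(N+\frac12)$ and $Y\in\{-1,1\}$. Let $f$ be the restriction to $[0,1]$ of the $h$-periodic function equal to $N^{-1}\sin(4\pi x/h)$ on $[0,h/2]$ and to $0$ on $[h/2,h]$. Then $\|f\|_\infty=n^{-\kappa}$, the Lipschitz constant of $f$ is at most $6\pi$, and (V) holds.

The integral of $f$ over $[x-h/2,x+h/2]\cap[0,1]$ vanishes for every $x\in[0,1]$, including points near the boundary. Hence (3.2) applies, and the variable is missed with probability tending to one. So (i) cannot be dropped.

**Example 2 (the conditional variance).** Fix an integer $k$, let $N$ be a multiple of $k$, and take $h=2/(kN)$. For large $k$, condition (i) holds. Put $\sigma=(\log N)^{1/8}$ and

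$$
|Y|=\sigma\,\mathbf 1(X\le1/N),\qquad f(x)=N^{-1}\sin(2\pi Nx)\,\mathbf 1(x\le1/N).
$$

These determine the law $\mathbb P$, and (A.5) holds with $K_6=K_7=1$.

Let $\mathbb P_0$ be the law obtained by replacing $f$ with $0$. Both $h/2$ and $1/N$ are multiples of the grid spacing, so (3.2) gives $\mathbb P_0(E)\ge1/2$ for large $N$. The Kullback–Leibler divergence between the laws of the sample is

$$
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P)=-\frac n2\int_0^{1/N}\log\{1-f^2(x)/\sigma^2\}\,dx\le n^{5/8}/\sigma^2 .
$$

The data processing inequality gives $\mathbb P_0(E)\log\{1/\mathbb P(E)\}\le\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P)+\log2$. Therefore

$$
\mathbb P(E)\ge\tfrac14\exp\{-2n^{5/8}/(\log N)^{1/4}\}.
$$

This contradicts (3.1), so (ii) cannot be dropped. It also shows that the logarithmic factor in Proposition 1 has the right order here.

**Example 3 (an unbounded kernel).** Take $\kappa=0$, $h=n^{-1/8}$, $Y\in\{-1,1\}$, $f(x)=x-\frac12$ and $\mathcal K(u)=\frac14|u|^{-1/2}\mathbf 1(0<|u|\le1)$. Then (2.4) would give $\mathbb P(E)\le2\exp(-C_1n^{7/8})$.

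Assign two observation indices to each grid point, using no index twice. Consider the event on which each assigned pair has responses $1$ and $-1$ and lies at distance between $n^{-6}$ and $2n^{-6}$ from its grid point, while all unassigned observations lie at distance at least $n^{-2}$ from the grid. Its probability is at least $\exp(-Cn^{1/2}\log n)$ for some constant $C$.

On this event, at each grid point, the two assigned terms $\mathcal K_h(X_i-x)Y_i$ have opposite signs and agree in size within a factor $\sqrt2$. Each is at least $n/\sqrt2$ times the absolute sum of all the other terms. The constraints in (2.1) can thus be met by changing only these two weights, within $[1/2,3/2]$. Hence $\ell_1(0)\le4\log2<\gamma_n$ for large $n$, and $\mathbb P(E)\ge\exp(-Cn^{1/2}\log n)$. So (K) cannot be dropped.

## 4. Discussion

The proof uses less than is assumed. The order of the kernel plays no role, so the Epanechnikov kernel is admissible for every $r$. For the grid, $\xi>2w$ suffices.

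Condition (K) is used only to bound the kernel and its average $G$ in the Appendix. If $\mathcal K$ is merely bounded, one may replace the interval $I$ there by a subinterval of length $h$, which gives $\|G\|_\infty\le\|\mathcal K\|_\infty$. The same proof then yields (2.3) with $w$ in place of $\kappa/\varrho_1$ in the second exponent. Thus (2.4) holds for every bounded kernel whenever $h\le c_0n^{-\kappa/\varrho_1}$ and (ii) holds.

We have treated only the sure screening theorem. CTW also bound the size of the selected set and give an extension to varying coefficient models, and we do not reprove those results.

## Appendix: Proof of Proposition 1

Fix $j\in\mathcal M_*$ and write $X,X_i,f,g$ for $X_j,X_{ij},f_j,g_j$. The letter $C$ denotes positive constants that do not depend on $n$ or $j$ and may change from line to line.

**Lemma 1.** *If $R(u_1,\ldots,u_n)<t$, then $|\sum_iu_i|\le\sqrt{2nt}\,\max_i|u_i|$.*

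*Proof.* Choose weights in (2.1) with $-2\sum_i\log v_i<t$. Since $\sum_iv_i=n$ and $1-y\le-\log y$ for $y>0$,

$$
\sum_i(1-\sqrt{v_i})^2=2\sum_i(1-\sqrt{v_i})\le-\sum_i\log v_i<t/2 .
$$

Also $\sum_i(1+\sqrt{v_i})^2\le4n$. The Cauchy–Schwarz inequality gives $\sum_i|1-v_i|\le\sqrt{2nt}$. Finally, $\sum_iu_i=\sum_i(1-v_i)u_i$. ∎

**Lemma 2.** *There are constants $\eta,c_0>0$ with the following property. If $h\le c_0n^{-\kappa/\varrho_1}$, there is a closed interval $I\subset\mathcal X$ of length $d=\eta|\mathcal X|n^{-\kappa/\varrho_1}\ge h$ such that, after replacing $Y$ by $-Y$ if necessary,*

$$
\mathbb E\{\mathcal K_h(X-x)Y\}\ge\tfrac14c_1K_3n^{-\kappa}\qquad\text{for all }x\in I .
$$

*Proof.* Let $A=\|f\|_\infty$, and choose the sign of $Y$ so that $f(x_0)=A$ for some $x_0\in\mathcal X$. Put $D=|\mathcal X|n^{-\kappa/\varrho_1}$, so that $D^{\varrho_1}\le CA$ by (A.3). For $\eta\le1/3$ and $d=\eta D$, take a closed interval $J\subset\mathcal X$ of length $3d$ containing $x_0$. Let $I$ be its middle third.

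For $x\in I$,

$$
\int_{\mathbb R\setminus J}|\mathcal K_h(u-x)|\,du\le\theta:=\int_{|v|\ge d/h}|\mathcal K(v)|\,dv .
$$

Once $\eta$ is fixed, we choose $c_0$ so small that $h\le d$ and $\theta\le K_3/(8K_4)$. We claim that, for a small enough $\eta$,

$$
\int_J\mathcal K_h(u-x)f(u)g(u)\,du\ge K_3A\big(\tfrac12-\theta\big).
\tag{P.1}
$$

The integral over $\mathcal X\setminus J$ is at least $-K_4A\theta$. So (P.1) gives $\mathbb E\{\mathcal K_h(X-x)Y\}\ge K_3A/2-2K_4A\theta\ge K_3A/4$, which proves the lemma.

Suppose first that $r=0$. On $J$ we have $f\ge A-K_1(3\eta D)^\alpha\ge A/2$ for small $\eta$. Since $\mathcal K\ge0$, the integral in (P.1) is at least $K_3A(1-\theta)/2$.

Suppose now that $r\ge1$. Every $r$ times differentiable function $\phi$ on $\mathcal X$ satisfies the Landau–Kolmogorov inequality

$$
b\|\phi'\|_\infty\le C\big(\|\phi\|_\infty+b^r\|\phi^{(r)}\|_\infty\big),\qquad0<b\le|\mathcal X| .
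$$

This is trivial for $r=1$. For $r\ge2$ and $y\in\mathcal X$, choose a sign with $y\pm b/2\in\mathcal X$. The Taylor polynomial of degree $r-1$ of $t\mapsto\phi(y\pm tb/2)$ at $0$ is bounded on $[0,1]$ by the expression in parentheses. Its linear coefficient $\pm b\phi'(y)/2$ obeys the same bound up to a constant, because all norms on a finite-dimensional space are equivalent.

Apply the inequality to $f$ with $b=D$, and to $g$ with $b=|\mathcal X|$. This gives $\|(fg)'\|_\infty\le CA/D$. For small $\eta$, the function $fg$ therefore differs on $J$ from $f(x_0)g(x_0)\ge K_3A$ by at most $K_3A/(2\|\mathcal K\|_1)$. Hence the integral in (P.1) is at least $K_3A(1-\theta)-K_3A/2$. ∎

*Proof of Proposition 1.* Changing the sign of $Y$ affects neither $\ell_j(0)$ nor the assumptions. Take $I$ and $d$ from Lemma 2. Let $n$ be large, so that in particular $n^{-\xi}\le h^2\le h\le d$.

*Step 1: averaging over $I$.* For $x\in I$, let $\pi(x)$ be the nearest point of $\mathcal X_n\cap I$, with ties broken to the left. By (A.4), $|\pi(x)-x|\le h^2$. Define

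$$
G(u)=\int_I\mathcal K_h\{u-\pi(x)\}\,dx,\qquad Z=G(X)Y,\qquad Z_i=G(X_i)Y_i,\qquad \mu=\tfrac14c_1K_3n^{-\kappa}d .
$$

Then, for a constant $M$,

$$
\mathbb E(Z)\ge\mu,\qquad \mathbb E|G(X)|\le K_4\|\mathcal K\|_1d,\qquad\|G\|_\infty\le M .
\tag{P.2}
$$

The first bound follows from Lemma 2, and the second from $g\le K_4$. For the third, if $\mathcal K$ is Lipschitz, replacing $\pi(x)$ by $x$ changes the integrand by at most a constant, so $|G|\le\|\mathcal K\|_1+C$. If $\mathcal K$ is bounded with compact support, the integrand is at most $\|\mathcal K\|_\infty/h$ in absolute value and vanishes unless $|u-x|\le Ch$.

*Step 2: reduction to one sum.* Put

$$
B=\frac{h\,n^{1/2-\kappa-\tau}}{8\|\mathcal K\|_\infty}\asymp n^\beta,
\qquad
\Omega=\Big\{\max_i|Y_i|\le B\Big\}.
$$

Suppose that $\Omega$ occurs and $\ell_j(0)<\gamma_n$. For each $x\in I$, Lemma 1 gives

$$
\sum_i\mathcal K_h\{X_i-\pi(x)\}Y_i\le\sqrt{2n\gamma_n}\;h^{-1}\|\mathcal K\|_\infty B=\tfrac18c_1K_3n^{1-\kappa}.
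$$

Integrating over $I$ yields $\sum_iZ_i\le n\mu/2$. By (A.5), therefore,

$$
\mathbb P\{\ell_j(0)<\gamma_n\}\le nK_6e^{-K_7B^\gamma}+\mathbb P\Big(\sum_iZ_i\le n\mu/2,\ \Omega\Big).
\tag{P.3}
$$

*Step 3: one exponential moment.* Let $\chi=\mathbf 1(|Y|\le B)$ and

$$
\lambda=c\min\{n^{-\kappa}/\sigma_n^2,\ B^{\gamma-1}\},
$$

where the constant $c\in(0,K_7/(4M)]$ will be chosen below. For every real $z$, we have $e^{-z}\le1-z+z^2e^{|z|}$ and $0\le1-z+z^2$. Using the first inequality when $\chi=1$ and the second when $\chi=0$, we obtain

$$
\mathbb E(e^{-\lambda Z}\chi)\le1-\lambda\mu+\lambda^2V,
\qquad V=\mathbb E\big(Z^2e^{\lambda|Z|\chi}\big).
\tag{P.4}
$$

We bound $V$ by splitting at $T=(4K_7^{-1}\log n)^{1/\gamma}$. Note that $T\ge1$ for large $n$, and that $\lambda T\to0$ under either definition of $\sigma_n$.

On $\{|Y|\le T\}$ we have $\lambda|Z|\le1$. By (P.2), and by (V) when it holds, this event contributes at most

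$$
eM\,\mathbb E\{|G(X)|\,Y^2\,\mathbf 1(|Y|\le T)\}\le C\sigma_n^2d .
$$

On $\{|Y|>T\}$ we have $\lambda|Y|\chi\le c|Y|^\gamma$. This follows from $\lambda\le c$ if $\gamma\ge1$, and from $\lambda\le cB^{\gamma-1}$ if $\gamma<1$. By (A.5), this event contributes at most

$$
M^2\,\mathbb E\{Y^2e^{K_7|Y|^\gamma/4}\mathbf 1(|Y|>T)\}
\le M^2e^{-K_7T^\gamma/4}\,\mathbb E\big(Y^2e^{K_7|Y|^\gamma/2}\big)\le C/n .
$$

Since $d\ge1/n$, we conclude that $V\le C\sigma_n^2d$, with $C$ independent of $c$. Fix $c$ so small that $\lambda V\le cCn^{-\kappa}d\le\mu/4$. Markov's inequality, independence and (P.4) give

$$
\mathbb P\Big(\sum_iZ_i\le n\mu/2,\ \Omega\Big)
\le e^{\lambda n\mu/2}\{\mathbb E(e^{-\lambda Z}\chi)\}^n
\le e^{-\lambda n\mu/4}.
$$

Finally, $n\mu\asymp n^{1-\kappa-\kappa/\varrho_1}$, which exceeds $B$ for large $n$. Hence

$$
\lambda n\mu\ge C\min\{n^{1-2\kappa-\kappa/\varrho_1}/\sigma_n^2,\ B^\gamma\}.
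$$

Substitute these bounds into (P.3). As $B^\gamma\asymp n^{\beta\gamma}$ grows faster than $\log n$, we obtain (2.3). ∎

## References

Chang, J., Tang, C. Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. *Ann. Statist.* **41** 2123–2148.

Chang, J., Tang, C. Y. and Wu, Y. (2016). Local independence feature screening for nonparametric and semiparametric models by marginal empirical likelihood. *Ann. Statist.* **44** 515–539. arXiv:1502.07061.

Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23** 493–507.

Fan, J., Feng, Y. and Song, R. (2011). Nonparametric independence screening in sparse ultra-high-dimensional additive models. *J. Amer. Statist. Assoc.* **106** 544–557.

Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. *J. R. Stat. Soc. Ser. B* **70** 849–911.

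Fan, J. and Song, R. (2010). Sure independence screening in generalized linear models with NP-dimensionality. *Ann. Statist.* **38** 3567–3604.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Lam, H. and Zhou, E. (2016). The empirical likelihood approach to quantifying uncertainty in sample average approximation. arXiv:1604.02573.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* **75** 237–249.

Owen, A. B. (2001). *Empirical Likelihood.* Chapman & Hall/CRC, Boca Raton.

Petrov, V. V. (1995). *Limit Theorems of Probability Theory.* Oxford Univ. Press, Oxford.

Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations.* Kluwer, Dordrecht.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.
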